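\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notation}{Notation}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\Ecal{\mathcal{E}}
\def\Ocal{\mathcal{O}}
\newcommand{\fano}[1]{\textbf{#1}}
\newcommand{\case}[1]{\vspace{8pt}\noindent\textbf{#1}}

\title{Algebraic hyperbolicity of ample surfaces in smooth Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs $(X,L)$, with $X$ a smooth Fano threefold and $L$ an ample line bundle, for which a very general member of $|L|$ is algebraically hyperbolic. The threefold may have any Picard number and need not be general in its family. In Picard number one, the surface is algebraically hyperbolic exactly when it is of general type, except for $|-2K_X|$ on a sextic double solid.
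\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex, and Fano threefolds are smooth. Following Demailly \cite{Dem}, a projective variety $S$ is called \textit{algebraically hyperbolic} when, for some ample divisor $H$ and some $\varepsilon>0$, the geometric genus $g(C)$ of each integral curve $C\subset S$ satisfies
\[
2g(C)-2\geq \varepsilon\, H\cdot C.
\]
Demailly showed that Kobayashi hyperbolic projective manifolds have this property.

Much of what is known for very general hypersurfaces rests on the variational method of Clemens \cite{Cle}, Ein \cite{Ein} and Voisin \cite{Voi}. The sharp results concern ambient varieties on which a group acts with a dense orbit. In $\PP^3$ the threshold is degree five, by Xu \cite{Xu} and Coskun--Riedl \cite{CR19}. Surfaces in toric threefolds were studied in \cite{HI,CR23,Rob,Wang}; in particular, \cite{CR23} gives complete answers for $(\PP^1)^3$, $\PP^2\times\PP^1$, $\FF_1\times\PP^1$ and the blowup of a point in $\PP^3$. Recently, Lou--Zhao \cite{LZ} finished the classification for hypersurfaces in $\PP^n$, and Seo \cite{Seo26} finished it for complete intersections.

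The closest earlier work is that of Seo \cite{Seo25}. Let $X$ be a \emph{general} Fano threefold of Picard number one and index $r$. He proved that a very general $S\in|\Ocal_X(m)|$ is algebraically hyperbolic if and only if $m\geq r+1$, leaving $m=r+1$ open for the families \fano{1-1}, \fano{1-11} and \fano{1-12}. His proof deforms $X$ together with $S$ inside a (weighted) Grassmannian. It therefore does not apply to a prescribed threefold such as the Mukai--Umemura threefold.

We remove the generality assumption, the restriction on the Picard number, and the open cases. For an integral surface $D\subset X$, let $\widetilde D$ be the minimal resolution of its normalization, and define $g(D,L)$ by
\[
2g(D,L)-2=(K_{\widetilde D}+L|_{\widetilde D})\cdot L|_{\widetilde D}.
\]

\begin{thm}\label{thm:main}
Let $X$ be any Fano threefold and $L$ an ample line bundle on $X$. A very general surface $S\in|L|$ is algebraically hyperbolic if and only if $K_X+L$ is nef, $(K_X+L)^2\not\equiv0$, and none of the following holds.
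\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} $X$ contains an integral surface $D$ with $g(D,L)\leq1$.
\item\label{E2} $K_X+L=\pi^*A_Z$ for a conic bundle $\pi:X\to Z$, where either $(Z,A_Z)=(\PP^2,\Ocal(1))$, or $Z\in\{\FF_0,\FF_1\}$ and $A_Z$ is ample of degree one on a ruling.
\item\label{E3} $X$ belongs to \fano{2-1} or \fano{10-1}, and $L|_\Phi=-2K_\Phi$ for a general fiber $\Phi$ of its del Pezzo fibration of degree one.
\item\label{E4} $X$ is a sextic double solid \textup{(\fano{1-1})} and $L=-2K_X$.
\item\label{E5} $X\subset\PP^1\times\PP^3$ has bidegree $(1,3)$ \textup{(\fano{2-4})} and $L=\Ocal_X(1,2)$.
\end{enumerate}
If $S$ is not algebraically hyperbolic, then it contains a curve of geometric genus at most one.
\end{thm}

Condition \ref{E1} is concrete. By Lemma~\ref{lem:nondom}, it says that $(\widetilde D,L)$ is a plane, a Veronese surface, a rational or elliptic scroll, or an anticanonically polarized weak del Pezzo surface. It can vary within a deformation family (Remark~\ref{rmk:jump}). In Picard number one it does not, and we obtain the following.

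\begin{thm}\label{thm:rank-one}
Let $X$ be any Fano threefold of Picard number one and index $r$. A very general $S\in|\Ocal_X(m)|$ is algebraically hyperbolic if and only if $m\geq r+1$, except that for sextic double solids the condition is $m\geq3$.
\end{thm}

The proof needs no homogeneous ambient variety. As $S$ varies, a curve $C\subset S$ either stays in a fixed surface, where adjunction computes its genus, or sweeps out $X$. In the second case we use the decomposition $L=(K_X+L)+(-K_X)$. It gives either a direct genus bound or a surface scroll, in the sense of Coskun--Riedl, in the adjoint or the anticanonical model of $X$. We control anticanonical scrolls with the quadrics containing $X$. This treats $92$ of the $105$ families at once, and the other $13$ need only short computations.

For the remaining scrolls, a dimension count rules out elliptic curves. A height inequality over function fields then gives the linear bound. The idea of combining scrolls with stable reduction and a height bound appears in Lou--Zhao \cite{LZ} for families of plane curves; see also \cite{Seo26}.

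Section~\ref{sec:prelim} collects facts on Fano threefolds and constructs the scrolls. Section~\ref{sec:lemmas} contains the technical lemmas. Both theorems are proved in Section~\ref{sec:proof}.

\begin{notation}
Families of Fano threefolds are numbered as in \cite{Seo25} and \cite{MM81}. We put
\[
A=K_X+L,\qquad B=-K_X,
\]
so that $L=A+B$ and $K_S=A|_S$. We call $(X,L)$ \textit{admissible} if $A$ is nef, $A^2\not\equiv0$, and none of \ref{E1}--\ref{E5} holds. The map defined by $|P|$ is $\phi_P$, and pullbacks of divisors are often left implicit. For an integral curve $C\subset X$ with normalization $f:\overline C\to X$, we write
\[
g=g(\overline C),\qquad a=A\cdot C,\qquad b=B\cdot C,
\]
and $h_P(C)$ is the rank of $H^0(X,P)\to H^0(\overline C,f^*P)$.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Fano threefolds.}\label{subsec:fano}
We use the following standard facts.
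\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Nef divisors on $X$ are semiample, and $h^0(B)=\frac12B^3+3$. The non-free rational curves of bounded degree lie in a proper closed subset of $X$ \cite[II.3]{Kol}. A rational curve is non-free if it has $B$-degree one, or if it has $B$-degree two and moves with one point fixed.
\item\label{F2} If a contraction $\pi:X\to Z$ onto a surface has only one-dimensional fibers, then $Z$ is smooth and $\pi$ is a conic bundle \cite[Theorem~4.1]{AW}. Moreover, $Z$ is a del Pezzo surface and $\pi_*(B^2)\equiv-4K_Z-\Delta$, where $\Delta$ is the discriminant curve \cite[\S4]{MM86}.
\item\label{F3} The \textit{extremal curves} of a del Pezzo surface $Z$ are the lines of $\PP^2$, the rulings of $\FF_0$ and $\FF_1$, and the $(-1)$-curves. They span its cone of curves. An ample divisor $M$ on $Z$ is base point free unless $K_Z^2=1$ and $M=-K_Z$. If $M$ has degree at least two on all extremal curves, then it is very ample unless $K_Z^2=1$ and $M=-2K_Z$.
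\end{enumerate}
For $K_Z^2\leq7$, the last two assertions follow from Reider's theorem \cite{Rei} applied to $M-K_Z$, because $M+K_Z$, respectively $M+2K_Z$, is nef.

We call $X$ \textit{quadratic} if $B$ is very ample and $\phi_B(X)$ is an intersection of quadrics.

\begin{thm}[Iskovskikh \cite{Isk}; see also \cite{IP,Pro}]\label{thm:isk}
If $X$ is not quadratic, then one of the following holds.
\begin{enumerate}
\item $|B|$ has base points, and $X$ belongs to \fano{2-1} or \fano{10-1}.
\item $B$ is base point free but not very ample, and $X$ belongs to \fano{1-1}, \fano{1-2} (double quadrics), \fano{1-11}, \fano{2-2}, \fano{2-3} or \fano{9-1}.
\item $B$ is very ample, $X$ is cut out by forms of degree at most four, and $X$ belongs to \fano{1-2} (quartics), \fano{1-3}, \fano{2-4}, \fano{2-5}, \fano{3-2} or \fano{8-1}.
\end{enumerate}
\end{thm}

We recall these families from \cite{IP,MM81}, postponing \fano{3-2} to Section~\ref{sec:proof}. In Picard number one, $H$ denotes the ample generator. The families \fano{1-1}, \fano{1-2} and \fano{1-3} have index one. The family \fano{1-11} consists of the sextics in $\PP(1^3,2,3)$ and has index two.

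The families \fano{2-1}, \fano{2-3}, \fano{2-5} are the blowups of del Pezzo threefolds of degree $1$, $2$, $3$ along an elliptic curve cut out by two members of $|H|$. We put $\Phi=H-E$, where $E$ is the exceptional divisor. The family \fano{2-2} consists of double covers of $\PP^1\times\PP^2$ branched in bidegree $(2,4)$, and \fano{2-4} is described in \ref{E5}. For these two, put $\Phi=\Ocal(1,0)$ and $H=\Ocal(0,1)$. In all five families $B=H+\Phi$, and the nef divisors are the $xH+y\Phi$ with integers $x,y\geq0$.

The families \fano{8-1}, \fano{9-1}, \fano{10-1} are the products $\PP^1\times Z$ with $K_Z^2=3,2,1$. Here $\Phi$ is a fiber over $\PP^1$, and $B=2\Phi-K_Z$.

\subsection{Setup.}\label{subsec:setup}
Suppose that $L$ is base point free. Fix a countable algebraically closed field $k\subset\CC$ over which $X$ is defined. All line bundles on $X$ are then defined over $k$. Let $F\in V=H^0(X,L)$ have coordinates algebraically independent over $k$, and put $S=\{F=0\}$. This is a very general condition, and $S$ is smooth and connected.

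An integral curve $C\subset S$ is \textit{dominating} if it lies in no proper closed subset of $X$ defined over $k$. A dominating curve has nonnegative degree on every effective divisor class of $X$.

Let $\tau(C)$ be the dimension of the smallest $k$-subvariety of the Hilbert scheme of $X$ containing $[C]$. Vanishing on $C$ imposes $h_L(C)$ linear conditions on $V$, and $F$ has transcendence degree $\dim V$ over $k$. Hence
\begin{equation}\label{eq:count}
h_L(C)\leq\tau(C).
\end{equation}

Let $N$ be the normal sheaf of $f:\overline C\to X$ modulo torsion, a vector bundle of rank two. As $S$ is smooth, $dF$ gives a surjection $N\to f^*L$. Its kernel $N_0$ is a line bundle, and
\begin{equation}\label{eq:normal}
\deg N\leq2g-2+b,\qquad\deg N_0\leq2g-2-a.
\end{equation}
The next lemma is the usual starting point of the variational method (cf. \cite{Cle,Ein}).

\begin{lem}\label{lem:theta}
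There is a linear map $\theta:V\to H^0(\overline C,N)$ with $dF(\theta(G))=f^*G$ for all $G\in V$. If $C$ is dominating, then $N$ is generically generated by global sections.
\end{lem}

\begin{proof}
Let $U\subset V\times\operatorname{Hilb}(X)$ be the smallest $k$-subvariety containing $u=(F,[C])$. Every nonempty open $k$-subset of $U$ contains $u$. After shrinking, we may thus assume that $U\to V$ is smooth and that the universal curve has a simultaneous normalization $\mathcal C\to U$.

The differential of $\mathcal C\to X$ induces a map $\kappa:T_uU\to H^0(N)$. Differentiating the incidence relation gives $dF(\kappa(v))=-f^*G$ whenever $v$ lies over $G\in V$. Composing $-\kappa$ with a linear section of $T_uU\to V$ gives $\theta$.

If $C$ is dominating, then $\mathcal C\to X$ is dominant, hence smooth on a dense open $k$-subset. This subset meets the fiber over $u$. So the image of $\kappa$ generates $N$ generically.
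\end{proof}

\subsection{Surface scrolls.}

\begin{defn}[cf. \cite{CR19,CR23}]
Let $P$ be a line bundle on $X$ with no base point on $S$. A \textit{$P$-scroll} over $C$ is a rank two quotient bundle $\Ecal$ of $H^0(X,P)\otimes\Ocal_{\overline C}$ through which the evaluation map to $f^*P$ factors. Its \textit{degree} is $\delta=\deg\Ecal\geq0$.
\end{defn}

Equivalently, a $P$-scroll is a map $p\mapsto\ell_p$ of degree $\delta$ from $\overline C$ to the Grassmannian of lines, such that $\phi_P(f(p))\in\ell_p$.

\begin{prop}\label{prop:tri}
Suppose that $|A|$ has no base point on $S$. Let $C$ be a dominating curve, and let $\beta$ be the degree of the base divisor of $f^*|B|$. Then one of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item\label{I} There is an $A$-scroll over $C$ of degree at most $2g-2$.
\item\label{II} $2g-2\geq a-\beta$.
\item\label{III} $N$ contains $\Ecal\otimes f^*A$, where $\Ecal$ is a globally generated bundle of rank two, and is a $B$-scroll if $B$ is base point free. In particular, with $\delta=\deg\Ecal\geq0$,
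\begin{equation}\label{eq:III}
2g-2\geq2a-b+\delta.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $M_A$ be the kernel of $H^0(A)\otimes\Ocal_{\overline C}\to f^*A$. For $u\in H^0(B)$, the map $H^0(A)\otimes\Ocal_{\overline C}\to N$ given by $s\mapsto\theta(su)$ sends $M_A$ into $N_0$. Suppose that the image $Q$ of $M_A$ is nonzero for some $u$. The quotient of $H^0(A)\otimes\Ocal_{\overline C}$ by $\ker(M_A\to Q)$ is then an $A$-scroll. Its degree is $a+\deg Q\leq2g-2$ by \eqref{eq:normal}, so \ref{I} holds.

Otherwise $\theta(su)=s\,\eta(u)$ for a linear map $\eta:H^0(B)\to H^0(N\otimes f^*A^{-1})$, and $dF(\eta(u))=f^*u$. Let $\Ecal$ be the subsheaf generated by the image of $\eta$. It surjects onto the subsheaf of $f^*B$ generated by $H^0(B)$, which is a line bundle of degree $b-\beta$.

If $\Ecal$ has rank two, we get \ref{III} from \eqref{eq:normal}. If it has rank one, then $N$ has an invertible subsheaf of degree $a+b-\beta$. The quotient by its saturation has nonnegative degree by Lemma~\ref{lem:theta}. Now \eqref{eq:normal} gives \ref{II}.
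\end{proof}

\section{Technical lemmas}\label{sec:lemmas}

\subsection{Non-dominating curves.}

\begin{lem}\label{lem:nondom}
Suppose that $L$ is base point free and $A$ is nef.
\begin{enumerate}
\item A non-dominating curve $C$ is the support of $S\cap D$ for an integral surface $D\subset X$. It satisfies $g=g(D,L)$ and $L\cdot C=L^2\cdot D$.
\item We have $g(D,L)\leq1$ if and only if one of the following holds: $(\widetilde D,L)$ is $(\PP^2,\Ocal(1))$ or $(\PP^2,\Ocal(2))$; or $\widetilde D$ is a $\PP^1$-bundle over a curve of genus at most one with fibers of $L$-degree one; or $L|_{\widetilde D}=-K_{\widetilde D}$.
\item If \ref{E1} fails, there is $\varepsilon>0$ with $2g-2\geq\varepsilon L\cdot C$ for all non-dominating curves $C$.
\end{enumerate}
\end{lem}

\begin{proof}
A non-dominating curve lies on an integral surface $D$ defined over $k$. By Bertini's theorem, the pullback of $S$ to $\widetilde D$ is smooth and connected, and it maps birationally onto its image. This proves (1).

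We now work on $\widetilde D$ and write $K=K_{\widetilde D}$. The divisor $L$ is nef and big. It is positive on every $(-1)$-curve, because the resolution is minimal.

Suppose that $K+L$ is not nef. By the cone theorem, $(\widetilde D,L)$ is $(\PP^2,\Ocal(1))$, $(\PP^2,\Ocal(2))$, or a $\PP^1$-bundle with fibers of $L$-degree one. In the last case $g(D,L)$ is the genus of the base. The fibers have $B$-degree one, so only finitely many such $D$ exist by \ref{F1}.

Suppose that $K+L$ is nef. By the Hodge index theorem, $g(D,L)\leq1$ if and only if $L=-K$, which proves (2). If $\widetilde D$ is not ruled, then $K\cdot L\geq0$, so $L^2\leq2g-2$. If it is ruled, then $K^2\leq9$, and $(K+L)^2\geq0$ gives $L^2\leq2(2g-2)+9$. When \ref{E1} fails we always have $g\geq2$, so (3) follows.
\end{proof}

\subsection{Adjoint linear systems.}
Admissibility has the following consequences for the families in Section~\ref{subsec:fano}.
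\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} For \fano{2-1}, \dots, \fano{2-5}, we have $A=xH+y\Phi$ with $x\geq1$. For \fano{2-1}, \fano{2-3} and \fano{2-5} we have $y\geq1$, since otherwise $g(E,L)=1$. For \fano{2-1} we have $x\geq2$ by \ref{E3}. For \fano{2-2} and \fano{2-4} we have $(x,y)\neq(1,0)$ by \ref{E2} and \ref{E5}.
\item\label{N2} For \fano{8-1}, \fano{9-1} and \fano{10-1}, we have $A=y\Phi+A_Z$ with $y\geq0$ and $A_Z+K_Z$ nef. Indeed, a $(-1)$-curve $R$ with $A_Z\cdot R=0$ would give $g(\PP^1\times R,L)=0$. For \fano{10-1} we have $A_Z\neq-K_Z$ by \ref{E3}.
\end{enumerate}

\begin{lem}\label{lem:bpf}
Suppose that $A$ is nef and $A^2\not\equiv0$.
\begin{enumerate}
\item $L$ is base point free.
\item If $A$ is not big and \ref{E1} fails, then $A=\pi^*A_Z$ for a conic bundle $\pi:X\to Z$ and an ample divisor $A_Z$.
\item If $(X,L)$ is admissible, then $\phi_L$ is birational onto its image. If moreover $A$ is big, then $A$ is base point free, unless $X$ belongs to \fano{1-11} and $A=H$. In that case $|A|$ has a single base point, which is not on $S$.
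\end{enumerate}
\end{lem}

\begin{proof}
We first show that if $B$ is very ample, then every nef and big divisor $M$ is base point free. For a smooth K3 surface $\Sigma\in|B|$, the map $H^0(M)\to H^0(M|_\Sigma)$ is onto, since $H^1(K_X+M)=0$. By \cite{SD}, either $M|_\Sigma$ is base point free, or $M|_\Sigma\sim n\Gamma+R$, where $|\Gamma|$ is an elliptic pencil, the fixed part $R$ is a smooth rational curve, and $\Gamma\cdot R=1$.

Suppose that $|M|$ has a base point. Choosing $\Sigma$ through it, we find a base curve. This curve meets every $\Sigma$, so every smooth $\Sigma$ contains a base curve. Hence $|M|$ has a fixed part $G\neq0$, and $G|_\Sigma=R$ for general $\Sigma$.

The system $|M-G|$ restricts onto $|n\Gamma|$. It therefore has finite base locus, is nef, and satisfies $(M-G)^2\cdot B=0$. So it defines a del Pezzo fibration whose general fiber $\Phi$ cuts out a member of $|\Gamma|$. Then $M\cdot B\cdot\Phi=1$, and the Hodge index theorem on $\Phi$ gives $(M^2\cdot\Phi)(B^2\cdot\Phi)\leq1$. This is absurd, since $M|_\Phi$ is nef and big and $-K_\Phi$ is very ample.

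(1) It remains to treat the first two cases of Theorem~\ref{thm:isk}. The divisors $\Phi$ and $H$ are base point free, except for $H$ on \fano{1-11} and \fano{2-1}. There $jH$ is base point free for $j\geq2$, and the coefficient of $H$ in $L$ is at least two. On the products, $L=(y+2)\Phi+(A_Z-K_Z)$ with $A_Z$ nef and nonzero, so \ref{F3} applies.

(2) The divisor $A$ defines a contraction $\pi$ onto a surface, and $K_S$ is nef and big. If $\pi$ maps a surface $D$ to a point, then $S\cap D$ has $K_S$-degree zero, so it is rational. This gives \ref{E1}. Hence \ref{F2} applies.

(3) If $B$ is very ample, then $A$ is effective, by the first paragraph or by (2). Both assertions follow. In the other cases we use \ref{N1}, \ref{N2} and the failure of \ref{E4}. For the products, both assertions follow from \ref{F3}. For the rest, the assertion on $A$ follows as in (1). Moreover, the following systems are birational: $|3H|$ on \fano{1-1}, \fano{1-11} and \fano{2-1}; $|2H|$ on \fano{1-2} and \fano{2-3}; and $|2H+\Phi|$ on \fano{2-2}. In each case $L$ is the sum of this divisor and an effective one.
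\end{proof}

\begin{lem}\label{lem:positive}
Let $(X,L)$ be admissible, and let $P$ be nef with $P^2\not\equiv0$. There is $\varepsilon>0$ with $P\cdot C\geq\varepsilon L\cdot C$ for all dominating curves $C$. Moreover, $K_S$ is ample.
\end{lem}

\begin{proof}
The divisor $P|_S$ is nef and big, so such an inequality holds for all but finitely many curves on $S$. It is thus enough to show that $P\cdot C>0$. If $P\cdot C=0$, then $P$ defines a contraction onto a surface, and $C$ is a general fiber. Hence $\tau(C)\leq2$ and $L\cdot C\geq b=2$. But $\phi_L$ is birational on $C$, so $h_L(C)\geq3$. This contradicts \eqref{eq:count}.

Since $K_S$ is nef and big, a curve with $a=0$ is rational. It is dominating by Lemma~\ref{lem:nondom}, contradicting the first part for $P=A$.
\end{proof}

\begin{lem}\label{lem:conic}
Let $(X,L)$ be admissible, with $A=\pi^*A_Z$ not big. Then $A_Z$ has degree at least two on all extremal curves. In particular, $A$ is base point free, $K_Z+\frac32A_Z$ is nef, and $2K_Z+A_Z$ is nef if $K_Z^2\leq7$.

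Moreover, $S\to Z$ is a finite double cover. If $\iota$ is its involution and $C$ is a dominating curve with $b\leq B\cdot\iota C$, then
\begin{equation}\label{eq:iota}
b\leq a+\tfrac12\pi_*(B^2)\cdot\pi_*C\leq a-2K_Z\cdot\pi_*C\leq4a.
\end{equation}
\end{lem}

\begin{proof}
The map $S\to Z$ has degree two, and it is finite because $K_S$ is ample. Its branch curve lies in $|2(A_Z-K_Z)|$. A $(-1)$-curve of $A_Z$-degree one has intersection number four with the branch curve. Its preimage would contain a non-dominating curve of genus at most one, giving \ref{E1}. Lines and rulings of $A_Z$-degree one are excluded by \ref{E2}. This proves the first assertion, and its consequences follow from \ref{F3}.

The cycle $C+\iota C$ is the pullback of $\pi_*C$ to $S$. Therefore
\[
B\cdot(C+\iota C)=\pi_*(B\cdot L)\cdot\pi_*C=2a+\pi_*(B^2)\cdot\pi_*C.
\]
Together with \ref{F2}, this gives \eqref{eq:iota}.
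\end{proof}

\subsection{Anticanonical scrolls.}
The first part of the next lemma is the scroll argument of \cite{CR19}. The second part reaches the boundary case $b=4a$, which we need.

\begin{lem}\label{lem:secant}
Suppose that $B$ is very ample and $A$ is base point free. Fix $c\geq1$ such that $cB-A$ is nef. Let $C$ be a dominating curve with a $B$-scroll $\Ecal$ satisfying \eqref{eq:III}.
\begin{enumerate}
\item If $b\leq\frac52a$, then $a\leq8(2g-2)$.
\item If $X$ is quadratic and $b\leq4a$, then $a\leq(2c+1)(2g-2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $X$ with $\phi_B(X)$. Since $C$ is dominating, \ref{F1} shows that a general line $\ell_p$ of the scroll is not contained in $X$.

(1) Some quartic form vanishes on $X$ but not on a general $\ell_p$. Let $\xi$ be the tautological class on $\PP(\Ecal)$, and let $\sigma$ be the section given by $\Ecal\to f^*B$. Then $4\xi-\sigma$ is effective. Intersecting with the nef class $\xi$ gives $4\delta\geq b$. By \eqref{eq:III}, $2g-2\geq2a-\frac34b\geq\frac18a$.

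(2) Let $Q=\ker(\Ecal\to f^*B)$, which has degree $\delta-b$. The quadrics containing $X$ give sections of
\[
\ker(\operatorname{Sym}^2\Ecal\to f^*B^{\otimes2})=Q\otimes\Ecal,
\]
and they generate a nonzero subsheaf. If it has rank two, then $3\delta-2b\geq0$. In that case $2g-2\geq2a-\frac13b\geq\frac23a$, and we are done.

Otherwise its saturation is $Q\otimes Q'$ for a line subbundle $Q'\subset\Ecal$, and $\deg Q+\deg Q'\geq0$. The quotient $\Ecal/Q'$ defines a map $f'$ from $\overline C$ to projective space. All quadrics containing $X$ vanish on its image, so $f'$ maps to $X$. Put $a'=\deg f'^*A$ and $b'=\deg f'^*B=\delta-\deg Q'$. Then $2\delta\geq b+b'$, and \eqref{eq:III} gives
\[
2g-2\geq2a-\tfrac12b+\tfrac12b'\geq\tfrac12b'.
\]
Hence
\begin{equation}\label{eq:aprime}
a'\leq cb'\leq2c(2g-2).
\end{equation}
If $\phi_A\circ f=\phi_A\circ f'$, then $a=a'$ and we are done.

Suppose that these two maps differ. Then $f\neq f'$, so $\Ecal\to f^*B\oplus f'^*B$ is injective. Its determinant vanishes on a divisor of degree $b+b'-\delta$. Since $H^0(B)$ generates $\Ecal$, this divisor is the scheme-theoretic preimage of the diagonal under $(f,f'):\overline C\to X\times X$.

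For suitable $s,t\in H^0(A)$, the section $s\boxtimes t-t\boxtimes s$ pulls back to a nonzero section on $\overline C$. It vanishes on the diagonal, so $b+b'-\delta\leq a+a'$. Now \eqref{eq:III} gives $2g-2\geq a+b'-a'\geq a-a'$, and \eqref{eq:aprime} finishes the proof.
\end{proof}

\subsection{A height inequality.}
We use the effective Mordell theorem over function fields in the following form.

\begin{thm}[{Esnault--Viehweg \cite[Theorem~2]{EV}}]\label{thm:EV}
For each $\gamma\geq2$ there is a constant $c_\gamma$ with the following property. Let $Y\to T$ be a generically smooth family of stable curves of genus $\gamma$ over a smooth projective curve of genus $q$, with $s$ singular fibers. Then every section $\sigma$ satisfies $\deg\sigma^*\omega_{Y/T}\leq c_\gamma(q+s)$.
\end{thm}

For non-isotrivial families, one applies \cite{EV} to the minimal resolution of $Y$, which is crepant. An isotrivial stable family becomes trivial on an \'etale cover, and the bound then follows from the Hurwitz formula.

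\begin{lem}[cf. {\cite[\S4]{LZ}}]\label{lem:height}
Let $\psi:I\to G$ be a morphism of projective varieties, with ample divisors $H_I$ and $H_G$. Suppose that its fibers have dimension at most one and contain no curve of geometric genus at most one. Then there is a constant $c$ such that every map $j:T\to I$ from a smooth connected projective curve satisfies
\[
\deg j^*H_I\leq c\,(g(T)+\delta),\qquad\text{where }\delta=\deg(\psi\circ j)^*H_G.
\]
\end{lem}

\begin{proof}
By Noetherian induction, we may assume that $I$ is integral and $\psi$ is onto. We may also ignore maps into any fixed proper closed subset of $I$. If $\dim I=\dim G$, then $\psi^*H_G$ is big, and Kodaira's lemma gives the bound.

Suppose that $\dim I=\dim G+1$. By stable reduction \cite{dJ}, there are a generically finite surjection $G'\to G$ from a smooth projective variety and a generically smooth stable family $I'\to G'$ of genus $\gamma\geq2$, such that $I'$ is birational over $G'$ to a component of $I\times_GG'$ dominating $I$. Choose $\Theta\in|mH_G|$ such that, away from $\Theta$, the map $G'\to G$ is finite \'etale and $I'\to G'$ is smooth.

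The divisor $\omega_{I'/G'}+m_1H_G$ is big for large $m_1$. Hence, for some $m_2$, the divisor $m_2(\omega_{I'/G'}+m_1H_G)-H_I$ is effective on the normalized graph of $I'\dashrightarrow I$.

Assume that $j(T)$ is not contained in a suitable proper closed subset of $I$. Then $j$ lifts to $j':T'\to I'$, where $T'$ is the normalization of a component of $T\times_GG'$, of degree $n\geq1$ over $T$. Moreover,
\[
n\deg j^*H_I\leq m_2\bigl(\deg j'^*\omega_{I'/G'}+m_1n\delta\bigr).
\]
At most $m\delta$ points of $T$ map to $\Theta$. Thus $g(T')\leq n(g(T)+m\delta)$, and the pullback of $I'$ to $T'$ has at most $nm\delta$ singular fibers. Theorem~\ref{thm:EV} gives $\deg j'^*\omega_{I'/G'}\leq c_\gamma n(g(T)+2m\delta)$. Dividing by $n$ proves the lemma.
\end{proof}

\section{Proof of main theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Non-admissible pairs.}
Suppose that $(X,L)$ is not admissible. We show that a general $S\in|L|$ contains a curve of geometric genus at most one.

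Assume first that $A$ is not nef. In Picard number one, $S$ is a del Pezzo surface. Otherwise there is a minimal extremal rational curve $R$ with $1\leq L\cdot R<B\cdot R$. By Mori's classification of extremal rays \cite{Mori}, one of the following holds:
\begin{itemize}
\item $X$ contains a $\PP^2$ on which $L$ is $\Ocal(1)$ or $\Ocal(2)$;
\item $X$ contains a $\PP^1\times\PP^1$ on which $L$ is $\Ocal(1,1)$;
\item $X$ is a $\PP^1$-bundle over a rational surface, with fibers of $L$-degree one.
\end{itemize}
In each case $S$ contains a rational curve.

If $A=0$, then $S$ is a K3 surface, so it contains a rational curve \cite{CGL}. If $A\neq0$ is nef and $A^2\equiv0$, then $A$ defines a del Pezzo fibration. The surface $S$ meets a general fiber in an anticanonical curve, whose components have genus at most one.

In the remaining cases $L$ is base point free by Lemma~\ref{lem:bpf}, so $S$ is smooth. Case \ref{E1} follows from Bertini's theorem on $\widetilde D$. In case \ref{E5}, $S$ is defined by $t_0q_0+t_1q_1$ for general quadrics $q_0,q_1$ on $\PP^3$. It contains the strict transform of the elliptic curve $\{q_0=q_1=0\}$.

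In case \ref{E2}, either $S$ contains a component of a fiber of $\pi$, or $S\to Z$ is a finite double cover branched along a member of $|2(A_Z-K_Z)|$. For $Z=\PP^2$, this branch curve is an octic. It has a bitangent line or a line with contact of order at least four. The components of the preimage of this line have genus at most one.

In the other instances of \ref{E2}, and in \ref{E3}, the surface $S$ has a genus two fibration over $\PP^1$. The same holds in \ref{E4}, where $S$ is a double cover of $\PP^1\times\PP^1$ branched in bidegree $(6,6)$. A singular fiber has a component of genus at most one. If there is no singular fiber, the fibration is trivial and has rational sections.

\subsection{Genus estimates.}\label{subsec:estimates}
From now on $(X,L)$ is admissible, and $S$ is as in Section~\ref{subsec:setup}. By Lemmas~\ref{lem:bpf}--\ref{lem:conic}, $|A|$ has no base point on $S$, and $K_S=A|_S$ is ample. We must therefore bound $a$ by a constant multiple of $2g-2$.

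If $A$ is not big, the involution $\iota$ preserves $g$ and $a$. In that case \emph{we only consider curves with $b\leq B\cdot\iota C$}.

\begin{prop}\label{prop:reduce}
There is $\varepsilon>0$ such that each dominating curve $C$ satisfies one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} $2g-2\geq\varepsilon a$.
\item\label{b} There is a $P$-scroll over $C$ of degree at most $2g-2$, where either $P=A$, or $P=B$ and $B$ is base point free.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:tri}. Case \ref{I} gives \ref{b}. If $B$ is base point free, then \ref{II} gives \ref{a}, and \ref{III} gives \ref{b} whenever $b\leq2a$. We go through the families.

\case{Quadratic Fano threefolds.}
By Lemma~\ref{lem:secant}(2), it suffices to show that $b\leq4a$. If $A$ is not big, this is \eqref{eq:iota}. If $A$ is big, then $\chi(K_X+jA)$ is a cubic polynomial in $j$, equal to $h^0(K_X+jA)$ for $j\geq1$. So $K_X+jA$ is effective for some $1\leq j\leq4$, and $b\leq4a$.

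\case{Fano 1-1, 1-2, 1-3, 1-11.}
The index is at most two, so $b\leq2a$.

\case{Fano 2-1.}
By \ref{N1}, we have $b\leq a$ and $\beta\leq H\cdot C\leq\frac12a$. Both \ref{II} and \ref{III} give $2g-2\geq\frac12a$.

\case{Fano 2-2, 2-3, 2-4, 2-5.}
If $y\geq1$, then $A-B$ is nef, so $b\leq a$. If $y=0$, then by \ref{N1} we have $x\geq2$, and $X$ belongs to \fano{2-2} or \fano{2-4}. For \fano{2-2} we have $B^2\cdot H=4$, so \eqref{eq:iota} gives $b\leq a+2H\cdot C\leq2a$. For \fano{2-4}, the exceptional divisor of $X\to\PP^3$ has class $3H-\Phi$. Hence $2A-B=(2x-4)H+(3H-\Phi)$ is effective, and $b\leq2a$.

\case{Fano 3-2.}\\
\noindent\textit{Description:} a divisor of class $2\xi+\Phi_2$ in $\PP(\Ocal(1,1)\oplus\Ocal^{\oplus2})$ over $\PP^1\times\PP^1$, whose intersection $D$ with the member of $|\xi-\Phi_1-\Phi_2|$ is irreducible.

Here $\xi$ is the tautological class, and $\Phi_1,\Phi_2$ are the pullbacks of the rulings. One computes
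\[
B=\xi+\Phi_1=D+2\Phi_1+\Phi_2,\qquad B^2\cdot\Phi_1=3,\qquad B^2\cdot\Phi_2=6.
\]
On $D\simeq\PP^1\times\PP^1$, the classes $B,\Phi_1,\Phi_2$ have bidegrees $(1,1)$, $(1,0)$, $(0,2)$.

Write $A=zB+x\Phi_1+y\Phi_2$. Then $z$ is a nonnegative integer, since it is the degree of $A$ on a component of a singular conic. Nefness on $D$ gives $z+x\geq0$ and $z+2y\geq0$. If $z\geq1$, all coefficients in
\[
2A-B=(2z-1)D+(4z-2+2x)\Phi_1+(2z-1+2y)\Phi_2
\]
are nonnegative, so $b\leq2a$. If $z=0$, then $x,y\geq2$ by Lemma~\ref{lem:conic}. Then \eqref{eq:iota} gives $b\leq a+\frac12(6\Phi_1+3\Phi_2)\cdot C\leq\frac52a$, and Lemma~\ref{lem:secant}(1) applies.

\case{Fano 8-1, 9-1.}
If $y\geq1$, then $2A-B$ is nef by \ref{N2}. If $y=0$, then $2K_Z+A_Z$ is nef by Lemma~\ref{lem:conic}, and we use \eqref{eq:iota}. In both cases $b\leq2a$.

\case{Fano 10-1.}
Put $P=A+K_Z=y\Phi+(A_Z+K_Z)$. The divisor $A_Z+K_Z$ is nef and nonzero by \ref{N2}. It is ample when $y=0$, by Lemma~\ref{lem:conic}. Thus $P$ is nef and $P^2\not\equiv0$. By Lemma~\ref{lem:positive}, it suffices to show that $2g-2\geq P\cdot C$.

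In case \ref{II} this holds because $\beta\leq-K_Z\cdot C$. Consider case \ref{III}. The projection to $Z$ does not contract $C$, by Lemma~\ref{lem:positive}. So the relative tangent bundle $\Ocal(2\Phi)$ maps nontrivially to $N$. The quotient of $N$ by the saturation of the image receives a nonzero map from $\Ecal\otimes f^*A$, so it has degree at least $a$. By \eqref{eq:normal}, $2g-2\geq2\Phi\cdot C+a-b=P\cdot C$.
\end{proof}

\subsection{Rational and elliptic curves.}

\begin{prop}\label{prop:elliptic}
Every integral curve on $S$ has geometric genus at least two.
\end{prop}

\begin{proof}
Suppose that $g\leq1$. By Lemma~\ref{lem:nondom}, $C$ is dominating. Since $a>0$, it satisfies Proposition~\ref{prop:reduce}\ref{b}. Hence $g=1$ and the scroll has degree zero. So $\phi_P(C)$ is a line, that is, $h_P(C)=2$. By Lemma~\ref{lem:bpf}, there are three cases.

\case{Case 1: $P$ is big and base point free.}
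Put $P'=L-P$ and $w=h_{P'}(C)\geq1$. Regard $H^0(P')|_C$ as a space $W$ of rational functions on $C$, and let $t$ be the ratio of two generators of $H^0(P)|_C$. Since $t$ is nonconstant, $\dim(W+tW)\geq w+1$. Equality forces $W=u\langle1,t,\dots,t^{w-1}\rangle$ for some $u$; this follows by induction on $w$, applied to $W\cap t^{-1}W$. In that case $W+tW$ does not define a birational map, as $C$ is not rational. But $H^0(L)|_C$ contains $W+tW$, and $\phi_L$ is birational on $C$. Thus $h_L(C)\geq w+2$.

The lines through a general point of the threefold $\phi_P(X)$ lie in its tangent space. So a covering family of lines on $\phi_P(X)$ has dimension at most four, with equality only if $\phi_P(X)=\PP^3$. As $\phi_P$ is generically finite, $C$ is a component of the preimage of its line. By \eqref{eq:count},
\[
w+2\leq h_L(C)\leq\tau(C)\leq4.
\]

If $w=1$, then $P'=B$ and $X$ belongs to \fano{2-1} or \fano{10-1}. The rational map $\phi_B$ contracts $C$, and its image has dimension at least two. Hence $\tau(C)\leq2$, a contradiction.

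So $w=2$ and $\tau(C)=4$. Then $\phi_P(X)=\PP^3$, and by Bertini's theorem $C$ is the whole preimage of a general line. Such curves join two general points of $X$. Since $w=2$, the closure of the image of $\phi_{P'}$ contains the line through two of its general points, so it is a linear space. Hence $h^0(A)\leq4$ and $h^0(B)\leq4$. By \ref{F1} we get $B^3=2$, so $X$ belongs to \fano{1-1} and $A=B$. This is the excluded case \ref{E4}.

\case{Case 2: $P=A=\pi^*A_Z$ is not big.}
The curve $R=\pi(C)$ is not defined over $k$, so $R^2\geq0$. If $A_Z$ is very ample, then $R$ is a line. Thus $A_Z\cdot R=1$ and $-K_Z\cdot R\geq2$, contradicting the nefness of $K_Z+\frac32A_Z$.

Otherwise $K_Z^2=1$ and $A_Z=-2K_Z$, by \ref{F3} and Lemma~\ref{lem:conic}. Then $X$ has Picard number at least ten. So $X=\PP^1\times Z$, the map $\pi$ is the projection, and $L=2\Phi-3K_Z$ is very ample. The image of $\phi_{A_Z}$ is a quadric cone, so $R$ is a smooth member of the pencil $|-K_Z|$.

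On $\PP^1\times R$, the bundle $L$ has bidegree $(2,3)$ and arithmetic genus four. By the theory of Lefschetz pencils, all members of $|L|$ outside a subset of codimension two cut out on $\PP^1\times R$ a curve that is smooth or has a single node. This applies to $S$, because $R$ depends on only one parameter. Such a curve is irreducible: otherwise its two components, of bidegrees $(i,j)$ and $(2-i,3-j)$, would satisfy $i(3-j)+j(2-i)=1$, which is impossible for $i=0,1,2$. Hence $g\geq3$, a contradiction.

\case{Case 3: $X$ belongs to 1-11 and $P=A=H$.}
Let $x_0,x_1,x_2,y,z$ be coordinates of weights $1,1,1,2,3$, chosen so that $C$ lies on $D=X\cap\{x_0=0\}$. We have $a\leq H\cdot D\cdot S=3$. The equation $F$ expresses $z$ in terms of the other variables. So $x_2/x_1$ and $y/x_1^2$ generate the function field of $C$. Since $C$ is not rational, $y/x_1^2\notin\CC(x_2/x_1)$. The four cubic monomials in $x_1,x_2$, together with $x_1y$ and $x_2y$, are thus independent on $C$. Hence $h_L(C)\geq6$.

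Let $G$ be the equation of $X$. As $X$ is smooth, $\partial G/\partial x_0$ has no zero on the singular locus of $D$, which is therefore finite. So $D$ is a normal Gorenstein surface with $-K_D=H|_D$. By \cite[Theorem~2.2]{HW}, either $D$ has only rational double points or it is a cone over an elliptic curve. The rulings of such a cone have $B$-degree two and pass through a common point. By \ref{F1}, the cone cannot contain the dominating curve $C$.

Therefore $-K_{\widetilde D}=H$. The normal sheaf of $\overline C\to\widetilde D$ modulo torsion is a line bundle of degree at most three on an elliptic curve. Its number of sections bounds the dimension of any equigeneric family on $\widetilde D$ having $C$ as a general member \cite[\S3B]{HM}. That dimension is thus at most three. Since $\dim|H|=2$, we get $\tau(C)\leq5$. This contradicts \eqref{eq:count}.
\end{proof}

\subsection{Conclusion.}

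\begin{proof}[Proof of Theorem~\ref{thm:main}]
Non-admissible pairs were treated above, so let $(X,L)$ be admissible. By Lemma~\ref{lem:nondom}(3) and Proposition~\ref{prop:reduce}, it remains to treat curves with a $P$-scroll of degree $\delta\leq2g-2$.

Let $G$ be the Grassmannian of lines in the target of $\phi_P$, and put
\[
I=\{(p,\ell)\in S\times G:\phi_P(p)\in\ell\}.
\]
The morphism $\phi_P|_S$ is finite, so the fibers of $I\to G$ have dimension at most one. By Proposition~\ref{prop:elliptic}, they contain no curve of genus at most one. Apply Lemma~\ref{lem:height} to the map $p\mapsto(f(p),\ell_p)$, with $H_G$ the Pl\"ucker class and $H_I=K_S+H_G$. Since $g\geq2$, we obtain
\[
a\leq c(g+\delta)\leq2c(2g-2),
\]
where $c$ depends only on $S$ and $P\in\{A,B\}$. Hence $S$ is algebraically hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank-one}]
The conditions on $A$ say that $m\geq r+1$. Cases \ref{E2}, \ref{E3} and \ref{E5} do not occur. Suppose that \ref{E1} holds. As $m\geq2$, the surface $\widetilde D$ has no curve of $L$-degree one. Lemma~\ref{lem:nondom}(2) leaves two possibilities.

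The first is that $\widetilde D=\PP^2$, $H^2\cdot D=1$ and $m\leq3$. Then $X$ belongs to \fano{1-11} and $D\in|H|$. As in Case 3 above, $D$ is normal with $K_D^2=1$, a contradiction. The second is that $\widetilde D\in\{\FF_0,\FF_2\}$, $H^2\cdot D=2$ and $m=2$. Then $r=1$ and $H^3=2$, which is \ref{E4}.
\end{proof}

\begin{rmk}\label{rmk:jump}
In higher Picard number, the answer can depend on the member of the family. Let $X$ be a double cover of $\PP^1\times\PP^2$ branched in bidegree $(2,2)$ (family \fano{2-18}), and let $L=\Ocal(1,4)$. Every curve of $L$-degree at most three is contracted by the conic bundle $X\to\PP^2$. By Lemma~\ref{lem:nondom}(2), a surface as in \ref{E1} must be a scroll lying over the discriminant quartic. For general $X$ this quartic is smooth, so $S$ is algebraically hyperbolic. On the other hand, the smooth threefold $w^2=t_0^2q_0+t_1^2q_1$, with $q_0,q_1$ general conics, contains an elliptic scroll over $\{q_0=0\}$. On this threefold $S$ is not algebraically hyperbolic.
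\end{rmk}

\begin{rmk}
According to the recent preprint of Guo--Hou--Xie \cite[Theorem~1.1]{GHX}, every entire curve on a smooth projective surface of general type lies in a rational or elliptic curve. Granting that result, which is not used above, Brody's criterion shows that Theorems~\ref{thm:main} and~\ref{thm:rank-one} also hold for Kobayashi hyperbolicity.
\end{rmk}

\end{document}
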